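# Tree-Level Contributions to Electric Dipole Moments in the Generic Supersymmetric Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Products of a bilinear and a trilinear R-parity violating coupling have so far been bounded through one-loop dipole moments. We show that they reach molecular electric dipole moment experiments already at tree level, through the CP-odd electron–nucleon coupling $C_S$. We derive the complete dimension-six contribution linear in the bilinear parameters. For comparison, we reduce the one-loop chargino amplitude to a closed form valid to all orders in $\mu_i$. For 2 TeV scalars and $\tan\beta=10$–$50$, the limit on ${\rm Im}(B_i^*\lambda'_{i11})$ improves by a factor of 300–8000. The limit on ${\rm Im}(\mu_i^*\lambda'_{i11})$ becomes independent of the squark and gaugino masses, and improves by a factor of 3–130 at the heavy-squark spectra we tabulate. We also obtain limits on ${\rm Im}(B_i^*\lambda_{i11})$ and ${\rm Im}(B_i^*\lambda'_{i22})$, which appear to be the first from such experiments.

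## I. Introduction

Searches for electric dipole moments (EDMs) give some of the sharpest tests of new CP violation. For the neutron, $|d_n|<1.8\cdot10^{-26}\,e\,$cm [1]. Paramagnetic molecules respond both to the electron EDM $d_e$ and to the interaction

$$
\mathcal L=\frac{G_F}{\sqrt2}\,C_S\;\bar e\,i\gamma_5e\;\bar NN . \tag{1}
$$

The HfF$^+$ measurement [2], alone and in a joint fit with ThO [3], gives at 90% confidence

$$
|C_S|<4.5\cdot10^{-10}\quad(d_e=0),\qquad |C_S|<1.9\cdot10^{-9}\quad(d_e\ \text{free}). \tag{2}
$$

In the generic supersymmetric standard model (GSSM), R parity is not imposed. Trilinear R-parity violating (RPV) couplings alone produce no one-loop EDM [4], but a bilinear and a trilinear together do. Keum and Kong [5,6] identified $\mu_i^*\lambda'_{i11}$ as the combination that controls the squark loops. Choi, Chun and Hwang [7] treated these loops, the electron EDM, and a top loop proportional to $B_i^*\lambda'_{ij1}$. They regarded the effects of neutral slepton–Higgs mixing as subleading. Chiou, Kong and Vaidya [8] studied the quark loops in detail. The recent two-loop analysis of Ref. [9] leaves out both the bilinear terms and the four-fermion operators.

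Tree-level contributions to $C_S$ are known in multi-Higgs models [10], and Herczeg [11] obtained the one from two trilinear RPV couplings. Vertices induced by bilinear mixing have been used in flavor physics [12]. To our knowledge, their contribution to $C_S$ has not been calculated.

We calculate it here; the result is Eq. (21). It lies one loop order below the effects of Refs. [5–8], and it survives when squarks and gauginos decouple. We also evaluate the chargino formula of Ref. [6] exactly, which lets us state in Eq. (25) where the new contribution gives the better limit.

## II. The Model and Its Parametrization

We use the notation of Ref. [6]. With baryon number conserved, the superpotential is

$$
W=\varepsilon_{ab}\Big[\mu_\alpha \hat H_u^a\hat L_\alpha^b+h^u_{ik}\hat Q_i^a\hat H_u^b\hat U_k^C+\lambda'_{\alpha jk}\hat L_\alpha^a\hat Q_j^b\hat D_k^C+\tfrac12\lambda_{\alpha\beta k}\hat L_\alpha^a\hat L_\beta^b\hat E_k^C\Big]. \tag{3}
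$$

Here $\varepsilon_{12}=1$, Greek indices run from 0 to 3, and $\lambda_{\alpha\beta k}=-\lambda_{\beta\alpha k}$. The relevant soft terms are $\varepsilon_{ab}B_\alpha H_u^a\tilde L_\alpha^b+{\rm h.c.}$ and $\tilde L_\alpha^\dagger\tilde m^2_{\alpha\beta}\tilde L_\beta$.

We adopt the single-VEV parametrization [13]. The three $\tilde\nu_i$ have no vacuum value, while $\langle\tilde\nu_0\rangle=v_0/\sqrt2$ and $\langle H_u^0\rangle=v_u/\sqrt2$ are real. We write $\tan\beta=v_u/v_0$ and $v^2=v_u^2+v_0^2=(246\ {\rm GeV})^2$. The matrices $\lambda_{0jk}$ and $\lambda'_{0jk}$ are real and diagonal, and $y_e\equiv\lambda_{011}=\sqrt2m_e/(v\cos\beta)$.

Let $M$ denote the scale of the superpartner and heavy Higgs masses. The tree-level calculation keeps the leading order in $v^2/M^2$. It drops terms quadratic in the bilinear RPV parameters, which neutrino masses require to be small. We assume that $\bar\theta_{\rm QCD}$ is relaxed by an axion.

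## III. Charged Leptons

With rows $(\tilde W^+,\tilde H_u^+,e^c_k)$ and columns $(\tilde W^-,l_0,l_k)$, the charged fermion mass matrix is

$$
\mathcal M_C=\begin{pmatrix}M_2&g_2v_0/\sqrt2&0\\ g_2v_u/\sqrt2&\mu_0&\mu_k\\0&0&{\rm diag}(m_e,m_\mu,m_\tau)\end{pmatrix}. \tag{4}
$$

Let $X$ be the upper $2\times2$ block of $\mathcal M_C\mathcal M_C^\dagger$. Its lower off-diagonal entry is

$$
X_{21}=\frac{g_2}{\sqrt2}\,(v_uM_2^*+v_0\mu_0). \tag{5}
$$

The light left-handed states are null vectors of the first two rows of (4). The electron therefore appears in $l_0$ with coefficient

$$
-\frac{\mu_1M_2}{\mu_0M_2-M_W^2\sin2\beta}\simeq-\frac{\mu_1}{\mu_0},
$$

and in $\tilde W^-$ with a coefficient of order $\mu_1v/M^2$. The admixtures in $e^c$ have size $m_e|\mu_1(X^{-1})_{a2}|$. They are of order $y_e\mu_1v/M^2$ for $\tilde H_u^+$ and $y_e\mu_1v^2/M^3$ for $\tilde W^+$.

Only the $l_0$ admixture survives as $v\to0$. Insert it into the Yukawa term $\lambda_{\alpha\beta1}\tilde\nu_\alpha l_\beta e^c_1$ and use $\lambda_{i01}=-y_e\delta_{i1}$. This gives

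$$
-\mathcal L=\big(y_e\tilde\nu_0+p_i\tilde\nu_i\big)\,\bar e_Re_L+{\rm h.c.},\qquad p_i=\lambda_{i11}+\delta_{i1}\,y_e\frac{\mu_1}{\mu_0}. \tag{6}
$$

Thus $\tilde\nu_1$ couples to a pair of electrons even though $\lambda_{111}=0$.

## IV. Soft Terms and the Neutral Scalars

The potential of the neutral scalars is

$$
\begin{aligned}
V={}&(\tilde m^2_{H_u}+\mu_\alpha^*\mu_\alpha)|H_u^0|^2+\tilde\nu_\alpha^*(\tilde m^2_{\alpha\beta}+\mu_\alpha^*\mu_\beta)\tilde\nu_\beta-(B_\alpha H_u^0\tilde\nu_\alpha+{\rm h.c.})\\
&+\frac{M_Z^2}{2v^2}\big(|H_u^0|^2-\tilde\nu_\alpha^*\tilde\nu_\alpha\big)^2+\frac{\Delta}{2v_u^2}|H_u^0|^4 .
\end{aligned} \tag{7}
$$

The last term represents the top–stop correction that sets $m_h=125$ GeV. Stationarity with respect to $\tilde\nu_i$ gives the known relation [8]

$$
B_i\tan\beta=\tilde m^2_{0i}+\mu_0^*\mu_i . \tag{8}
$$

For $\mu_i\neq0$, the parameters $B_i$ and $\tilde m^2_{0i}$ therefore cannot both vanish.

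Define

$$
\sin\beta\,H_u^{0*}+\cos\beta\,\tilde\nu_0=\frac{v+h+iG}{\sqrt2},\qquad
\phi_H=-\cos\beta\,H_u^{0*}+\sin\beta\,\tilde\nu_0=\frac{H+iA}{\sqrt2},
$$

and $\phi_i=\tilde\nu_i$. Each quartic term in (7) is the square of a Hermitian bilinear. Expanding these bilinears about their vacuum values splits the quadratic part of $V$ into a Hermitian form and two real squares. Stationarity says that the Hermitian form annihilates the vacuum direction. Hence, with $a,b\in\{H,1,2,3\}$,

$$
V_2=\phi_a^*\mathcal N_{ab}\phi_b+\tfrac12M_Z^2(h\cos2\beta+H\sin2\beta)^2+\tfrac12\Delta\,(h\sin\beta-H\cos\beta)^2, \tag{9}
$$

$$
\mathcal N_{HH}=m_A^2=\frac{B_0}{\sin\beta\cos\beta},\qquad
\mathcal N_{Hi}=B_i\cos\beta+(\tilde m^2_{0i}+\mu_0^*\mu_i)\sin\beta=\frac{B_i}{\cos\beta}. \tag{10}
$$

For simplicity we take $\mathcal N_{ij}=m^2_{\tilde\nu_i}\delta_{ij}$.

From (9), the $hh$ and $hH$ mass-squared entries are

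$$
m_h^2=M_Z^2\cos^22\beta+\Delta\sin^2\beta,\qquad m^2_{hH}=M_Z^2\sin2\beta\cos2\beta-\Delta\sin\beta\cos\beta .
$$

Eliminating $\Delta$ gives

$$
\xi\equiv-\frac{m^2_{hH}}{m_h^2}=\cot\beta\left(1-\frac{M_Z^2}{m_h^2}\cos2\beta\right). \tag{11}
$$

Note that $\xi\ge\cot\beta$ for $\tan\beta\ge1$.

## V. Neutron Electric Dipole Moment

We first put the existing one-loop result in closed form. This section makes no expansion in $\mu_i$ or in $v/M$. We neglect the lepton masses, the up-quark Yukawa coupling with its associated squark mixing, and family mixing.

The charginolike formula of Ref. [6] then reads

$$
\Big(\frac{d_d}{e}\Big)_{\chi^-}=-\frac{g_2}{16\pi^2}\,{\rm Im}\sum_{n,\alpha}\lambda'_{\alpha11}\,U_{(\alpha+2)n}V^*_{1n}\,M_n\,G(M_n^2), \tag{12}
$$

where $V^\dagger\mathcal M_CU={\rm diag}(M_n)$. The loop functions $A$ and $B$ of Ref. [6] combine into

$$
G(z)=\frac{\frac23B(z/m^2_{\tilde u})-A(z/m^2_{\tilde u})}{m^2_{\tilde u}}=\int_0^1\!dt\,\frac{\frac23t(1-t)+t^2}{(1-t)m_{\tilde u}^2+tz}.
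$$

We treat the sum over $n$ as a matrix function, a device also used in Ref. [14]. The light states drop out because $M_nG(M_n^2)\to0$ as $M_n\to0$. The sum is then

$$
\big[\mathcal M_C^\dagger\,G(\mathcal M_C\mathcal M_C^\dagger)\big]_{(\alpha+2)1}=\delta_{\alpha0}\frac{g_2v_0}{\sqrt2}\,G(X)_{11}+\mu_\alpha^*\,G(X)_{21}.
$$

The first term is real and multiplies the real coupling $\lambda'_{011}$, so it gives no EDM. For the second, inversion of a $2\times2$ matrix gives

$$
\big[\big((1-t)m^2_{\tilde u}+tX\big)^{-1}\big]_{21}=-\frac{t\,X_{21}}{D_1D_2},\qquad D_n=(1-t)m_{\tilde u}^2+tM_{cn}^2,
$$

where $M_{c1}$ and $M_{c2}$ are the chargino masses. Define $K_{pq}=\int_0^1dt\,t^p(1-t)^q/(D_1D_2)$. Using (5), we obtain

$$
\Big(\frac{d_d}{e}\Big)_{\chi^-}=\frac{g_2^2}{16\sqrt2\,\pi^2}\;{\rm Im}\big[\mu_\alpha^*\lambda'_{\alpha11}\,(v_uM_2^*+v_0\mu_0)\big]\;\big(\tfrac23K_{21}+K_{30}\big). \tag{13}
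$$

The same inversion applied to the down-squark mass matrix turns the gluino formula of Ref. [5] into

$$
\Big(\frac{d_d}{e}\Big)_{\tilde g}=\frac{g_s^2}{16\sqrt2\,\pi^2}\;{\rm Im}\big[M_3^*(\mu_\alpha^*\lambda'_{\alpha11}v_u-A^D_{11}v_0)\big]\;\tfrac89\tilde K_{12}. \tag{14}
$$

Here $\tilde K_{pq}$ is defined with $D_n=(1-t)m^2_{\tilde d_n}+t|M_3|^2$. For the chromoelectric moment $\tilde d_d$, color factors replace the charges, and the two kernels become $K_{21}$ and $\frac13\tilde K_{12}+3\tilde K_{21}$.

Equation (13) can be checked against the $g\cdot\lambda'_{i11}$ chargino entries of Table I in Ref. [6]. For Case A it gives $2.2\cdot10^{-27}\,e\,$cm, against the tabulated $2.1\cdot10^{-27}$. For the ratio of Case C to Case B it gives $-\sin0.5^\circ/(2\sin45^\circ)=-6.2\cdot10^{-3}$, in agreement with the table.

The closed form also sharpens two statements made there.

- **Close chargino masses cause no GIM-like suppression of the kernel.** It is at least $11/(36M_{\max}^4)$, where $M_{\max}$ is the largest mass in the loop. The amplitude vanishes at exact degeneracy only because degeneracy requires $X_{21}=0$.
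- **The real part of $\mu_i^*\lambda'_{i11}$ enters only through the phases of $\mu_0$ and the gaugino masses.** If those parameters are real, these diagrams do not bound the magnitude of the product.

We will also need upper bounds on the kernels. Substitute $u=(1-t)/t$, and use $t\le1$ and $(x+a^2)(x+b^2)\ge(x+ab)^2$. Then

$$
\tfrac23K_{21}+K_{30}\le K_{20}\le\int_0^\infty\!\frac{du}{(um^2_{\tilde u}+M_{c1}M_{c2})^2}=\frac1{m^2_{\tilde u}M_{c1}M_{c2}}. \tag{15}
$$

For the gluino, $D_n\ge2\sqrt{t(1-t)}\,m_{\tilde d_n}|M_3|$ gives

$$
\tilde K_{12}\le\frac{1}{8\,m_{\tilde d_1}m_{\tilde d_2}|M_3|^2}. \tag{16}
$$

## VI. The Electron–Nucleon Interaction at Tree Level

We now find the coefficients in $\mathcal L=\sum_qC_q\,\bar ei\gamma_5e\,\bar qq$. At tree level, this operator could come from the exchange of a gauge boson, a squark or a neutral scalar.

*Gauge bosons* have real flavor-diagonal couplings and do not contribute.

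*Squark exchange* needs an $e^c$–quark–squark vertex, which exists only through the admixtures of Sec. III. The wino admixture is of order $v^2$. The higgsino admixture is of order $v$ and couples to $\tilde u^c$ or $\tilde d_L$, whereas the $l_\alpha$ components of $e_L$ couple to $\tilde u_L$ or $\tilde d^c$. Completing the diagram therefore costs a second power of $v$, from left–right mixing or from the wino component of $e_L$. Squark exchange thus starts at dimension eight.

*Neutral scalars* have the Yukawa couplings of (3) and (6), together with gaugino vertices. The latter are of order $v^2$, so they are negligible for the heavy fields. For $h$, whose propagator is of order $1/v^2$, they need one admixture on each electron leg and are quadratic in $\mu_1$.

It remains to integrate out the scalars with their Yukawa couplings. The field $h$ couples to $j=\sum_f(m_f/v)\bar ff$. Eliminating it at zero momentum gives

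$$
-\mathcal L=-\frac{(m^2_{hH}H+j)^2}{2m_h^2}\supset\xi Hj .
$$

The $j^2$ term conserves CP, and the $H^2$ terms correct the heavy propagator only at relative order $v^2/m_A^2$. We are left with

$$
-\mathcal L=\phi_a^*\mathcal N_{ab}\phi_b+(\phi_aJ_a+{\rm h.c.}).
$$

Since $\bar f_Rf_L=\frac12(\bar ff+i\,\bar fi\gamma_5f)$, the relevant parts of the sources are

$$
J_a\supset\tfrac12\Big(i\,p_a\,\bar ei\gamma_5e+\sum_qs_a^q\,\bar qq\Big).
$$

The $p_i$ are given in (6), and the remaining couplings are

$$
\begin{gathered}
p_H=y_e\sin\beta,\qquad s_i^{d_k}=\lambda'_{ikk},\qquad s_i^{u_k}=0,\\
s_H^{d_k}=\frac{\sqrt2m_{d_k}}v(\tan\beta+\xi),\qquad s_H^{u_k}=\frac{\sqrt2m_{u_k}}v(\xi-\cot\beta).
\end{gathered} \tag{17}
$$

The field equations $\mathcal N_{ab}\phi_b=-J_a^\dagger$ give $\mathcal L=J_b(\mathcal N^{-1})_{ba}J_a^\dagger$. Therefore

$$
C_q=-\tfrac12\,{\rm Im}\big[p_b\,(\mathcal N^{-1})_{ba}\,s_a^{q*}\big]. \tag{18}
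$$

Let $\theta_i=B_i/(m_A^2\cos\beta)$. Block inversion of $\mathcal N$ gives, to first order in $\theta_i$,

$$
p_b(\mathcal N^{-1})_{ba}s_a^{q*}=\frac{p_Hs_H^q}{m_A^2}+\sum_i\frac{(p_i-p_H\theta_i)(s_i^q-s^q_H\theta_i)^*}{m^2_{\tilde\nu_i}} .
$$

The first term is real. In the second, $p_i-p_H\theta_i=\lambda_{i11}+y_e\zeta_i$, where

$$
\zeta_i\equiv\delta_{i1}\frac{\mu_1}{\mu_0}-\frac{B_i\tan\beta}{m_A^2}=\delta_{i1}\frac{\mu_1}{\mu_0}-\frac{\mu_0^*\mu_i+\tilde m^2_{0i}}{m_A^2}. \tag{19}
$$

To pass to nucleons we use the isospin-averaged matrix elements $\sigma_q=\langle N|m_q\bar qq|N\rangle$. Both $\sigma_q$ and $C_q/m_q$ are invariant under QCD running. Since $G_F/\sqrt2=1/(2v^2)$, we have $C_S=2v^2\sum_qC_q\sigma_q/m_q$, with $m_q$ evaluated at the scale $M$. Define

$$
\Lambda_i=\sum_k\frac{\sigma_{d_k}}{m_{d_k}}\lambda'_{ikk},\qquad
\Sigma=(\tan\beta+\xi)\sum_k\sigma_{d_k}+(\xi-\cot\beta)\sum_k\sigma_{u_k}. \tag{20}
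$$

Our main result is

$$
\boxed{\;C_S=\sum_i\frac{v^2}{m^2_{\tilde\nu_i}}\;{\rm Im}\left[\lambda_{i11}^*\Lambda_i+y_e\,\zeta_i^*\Lambda_i+\frac{\sqrt2\,\Sigma}{v\cos\beta}\,\frac{B_i^*\lambda_{i11}}{m_A^2}\right].\;} \tag{21}
$$

The first term reproduces Herczeg's result [11]. The second and third are new.

There is an independent check on their signs. For $\beta\to\pi/2$ the exchanged fields are the four $\tilde\nu_\alpha$, and stationarity says that their mass matrix maps the vacuum direction onto $B_\alpha^*$. Suppose the couplings $(y_e,p_i)$ are proportional to $B_\alpha$. The amplitude is then proportional to the real quark mass, so it must conserve CP. In this case $p_i=y_eB_i/B_0$, and (19) gives $\lambda_{i11}+y_e\zeta_i=p_i\cos^2\beta\to0$, as required. Choosing the quark couplings proportional to $B_\alpha$ instead produces the analogous cancellation between the first and third terms.

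## VII. Limits from Molecular EDM Searches

We adopt $\sigma_u=20$ MeV and $\sigma_d=\sigma_s=40$ MeV [15], and $\sigma_{c,b,t}=\frac2{27}(m_N-\sigma_u-\sigma_d-\sigma_s)=62$ MeV [16]. The masses at the TeV scale are $m_{d,s,b}=2.4$ MeV, 48 MeV and 2.4 GeV. For $\tan\beta\ge1$, Eq. (11) implies $\Sigma\ge0.142\ {\rm GeV}\cdot\tan\beta$, and we use this lower value. The new terms in (21) become

$$
\begin{aligned}
C_S=\sum_i\frac{({\rm TeV}/m_{\tilde\nu_i})^2}{\cos\beta}\,{\rm Im}\Big[&\zeta_i^*\big(3.0\cdot10^{-6}\lambda'_{i11}+1.5\cdot10^{-7}\lambda'_{i22}+4.6\cdot10^{-9}\lambda'_{i33}\big)\\
&+4.9\cdot10^{-5}\tan\beta\;\frac{B_i^*\lambda_{i11}}{m_A^2}\Big].
\end{aligned} \tag{22}
$$

As is customary, we take one product at a time. A contribution to $d_e$ that is linear in $\lambda'_{ikk}$ needs a closed quark or squark loop. Rephasing $\hat D^C_k$ shows that it also carries a chirality flip of that flavor. For $k=1,2$ such two-loop terms are negligible beside (22), as in the trilinear case [11], so the first limit in (2) applies. For $\lambda_{i11}$ we use the second limit, which holds whatever $d_e$ the loops generate. This gives

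$$
\left.\begin{aligned}
|{\rm Im}(\zeta_i^*\lambda'_{i11})|&<1.5\cdot10^{-4}\\
|{\rm Im}(\zeta_i^*\lambda'_{i22})|&<3.0\cdot10^{-3}\\
\tan\beta\,|{\rm Im}(B_i^*\lambda_{i11})|/m_A^2&<3.9\cdot10^{-5}
\end{aligned}\right\}\times\cos\beta\,\Big(\frac{m_{\tilde\nu_i}}{\rm TeV}\Big)^2 . \tag{23}
$$

The first two limits weaken by a factor of 4.2 if $d_e$ is left free.

**The product $\mu_i^*\lambda'_{i11}$.** Write $\zeta_i=\kappa_i\mu_i/\mu_0$. Three standard choices of soft terms give

$$
\kappa_i=\begin{cases}\delta_{i1},&B_i=0,\\ \delta_{i1}-|\mu_0|^2/m_A^2,&\tilde m^2_{0i}=0,\\ \delta_{i1}-\sin^2\beta,&B_\alpha\propto\mu_\alpha .\end{cases} \tag{24}
$$

In particular, $\mu_1^*\lambda'_{111}$ contributes at tree level even without any scalar mixing.

To compare with the neutron, we use the conversion $d_n=\frac43(1.53)\,d_d=2.04\,d_d$ of Ref. [5]. This choice favors the one-loop limit. For $|M_3|=m_{\tilde q}$, the kernels of Sec. V give $|\tilde d_d|\le3.75\,|d_d/e|$. The modern conversion $d_n=0.73\,d_d+0.20\,e\tilde d_d$ used in Ref. [9] then yields at most $1.5\,|d_d|$. We omit the neutralinolike loop, which reduces the total by about 5% in Cases A and B of Ref. [6].

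Take the R-parity conserving parameters real, with $|\mu_0|,|M_2|\gg M_W$, so that $M_{c1}M_{c2}\simeq|\mu_0M_2|$. Let $m_{\tilde q}$ be the lightest first-family squark mass. Equations (13)–(16) give

$$
\Big|\frac{d_d}e\Big|\le\frac{v}{16\sqrt2\,\pi^2}\,\frac{|{\rm Im}(\mu_i^*\lambda'_{i11})|}{|\mu_0|\,m^2_{\tilde q}}\left[g_2^2\Big(1+\Big|\frac{\mu_0}{M_2}\Big|\cos\beta\Big)+\frac{g_s^2}9\Big|\frac{\mu_0}{M_3}\Big|\right].
$$

We set $g_2^2=0.42$ and $g_s^2=1.1$. The square bracket is then below 0.7 whenever $|\mu_0|\le|M_3|$ and $3|\mu_0|\cos\beta\le|M_2|$. Throughout this region, the one-loop limit on $|{\rm Im}(\mu_i^*\lambda'_{i11})/\mu_0|$ can be no better than $5.8\cdot10^{-7}(m_{\tilde q}/{\rm TeV})^2$. Comparing with (23), for real $\kappa_i$,

$$
\frac{\text{one-loop limit}}{\text{tree-level limit}}\gtrsim\frac{|\kappa_i|}{260\cos\beta}\Big(\frac{m_{\tilde q}}{m_{\tilde\nu_i}}\Big)^2 . \tag{25}
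$$

For $|\kappa_i|=1$, the molecules give the better limit once $m_{\tilde q}/m_{\tilde\nu_i}$ exceeds about 5 at $\tan\beta=10$, or 2.3 at $\tan\beta=50$.

Neutrino masses separately require $|\mu_i/\mu_0|\cos\beta\lesssim2.5\cdot10^{-6}$, for TeV gauginos and a tree-level mass below 0.05 eV [7]. If $\mu_i$ saturates this value, (23) becomes $|\kappa_i\,{\rm Im}\,\lambda'_{i11}|\lesssim60\cos^2\!\beta\,(m_{\tilde\nu_i}/{\rm TeV})^2$ for real $\mu_i$. The new limit is thus most informative at moderate and large $\tan\beta$.

**The product $B_i^*\lambda'_{i11}$.** The one-loop limit comes from the top loop [7,8], which is suppressed by $|V_{td}|^2$. Equation (31) of Ref. [7], with $|V_{td}|=0.0086$ and the present neutron limit, gives

$$
|{\rm Im}(B_i^*\lambda'_{i11})|/m^2\lesssim10^{-3}\,(m/{\rm TeV})
$$

for a common scalar mass $m$. The tree-level term has no CKM suppression and grows as $\tan^2\beta$. Table I compares the two.

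The new limits do not replace the old ones everywhere. The neutron remains the better probe of $\mu_i^*\lambda'_{i11}$ when $\kappa_i$ is small, or when squarks and sneutrinos have similar masses. We have not improved the one-loop limit on $\mu_i^*\lambda_{i11}$ from $d_e$ [7]. The numbers in (23) inherit uncertainties of some tens of percent from the $\sigma_q$. They also omit loop corrections to $C_S$, including the $\tan\beta$-enhanced threshold effects familiar from the MSSM [17].

**TABLE I.** Upper limits on the absolute values of the listed quantities. The first two rows use $\mu_0=M_2=1$ TeV, $m_{\tilde\nu_i}=0.5$ TeV and $|\kappa_i|=1$. In these rows $m_{\tilde q}^4(\frac23K_{21}+K_{30})=6.2$ and 93, respectively. The last three rows use $\mu_i=0$ and $m_A=m_{\tilde\nu_i}=m=2$ TeV. A dash means that we know of no earlier EDM limit.

| Quantity | One loop, present data | Tree level, $\tan\beta=10$ | Tree level, $\tan\beta=50$ |
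|---|---|---|---|
| ${\rm Im}(\mu_i^*\lambda'_{i11})$/GeV, $m_{\tilde q}=M_3=3$ TeV | $1.1\cdot10^{-2}$ | $3.8\cdot10^{-3}$ | $7.6\cdot10^{-4}$ |
| ${\rm Im}(\mu_i^*\lambda'_{i11})$/GeV, $m_{\tilde q}=M_3=10$ TeV | $1\cdot10^{-1}$ | $3.8\cdot10^{-3}$ | $7.6\cdot10^{-4}$ |
| ${\rm Im}(B_i^*\lambda'_{i11})/m^2$ | $2\cdot10^{-3}$ | $6.0\cdot10^{-6}$ | $2.4\cdot10^{-7}$ |
| ${\rm Im}(B_i^*\lambda'_{i22})/m^2$ | – | $1.2\cdot10^{-4}$ | $4.9\cdot10^{-6}$ |
| ${\rm Im}(B_i^*\lambda_{i11})/m^2$ | – | $1.5\cdot10^{-6}$ | $6.2\cdot10^{-8}$ |
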